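\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\B{\mathcal B}
\def\DD{\mathbf{\Delta}}
\def\db{\overline\partial}
\def\ob{\overline\omega}

\begin{document}

\title[A trace formula characterising Sasakian manifolds]{A trace formula for the contact analytic torsion\\ that characterises Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rumin expressed the heat torsion function of the contact complex in topological, geometric and dynamical terms, on CR manifolds whose Reeb flow is an isometric circle action. We prove these formulae on all compact Sasakian manifolds, irregular ones included, and equivariantly with respect to the flow. We then show that this is the exact range of the equivariant formula: in every dimension, a compact contact metric manifold that satisfies it is Sasakian.
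\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $2n+1$, with a contact form $\theta$, its Reeb field $T$ and Reeb flow $\varphi_s$. We fix a complex structure $J$ on $H=\ker\theta$ for which $d\theta(\cdot,J\cdot)$ is a Hermitian metric, and a flat bundle $V$ coming from a unitary representation $\rho$ of $\pi_1(M)$. The manifold is \emph{Sasakian} when $J$ is integrable and invariant under the flow. It is \emph{CR Seifert} when, in addition, the flow is periodic. Periodicity is a strong restriction: many Sasakian manifolds have only finitely many closed orbits.

\subsection{Around the heat torsion function}

Let $\E^*$ be the contact complex with coefficients in $V$, and $\DD$ its fourth order Laplacian; see Section~\ref{sec:review}. We write $T$ also for the Lie derivative, so that $e^{sT}=\varphi_s^*$. Our subject is the function
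\begin{equation}\label{eq:theta}
\vartheta(t,s)=\str\bigl(e^{sT}e^{-t\DD}\bigr),\qquad\text{where}\quad
\str=\sum_{k=0}^n(-1)^k(n+1-k)\tr(\,\cdot\mid\E^k).
\end{equation}
It is smooth in $t>0$ and $s\in\R$, whatever $\theta$ and $J$ are. At $s=0$ its Mellin transform gives $Z(z)=\str\DD^{-z}$, taken over the non zero spectrum. The contact analytic torsion, which goes back to Rumin and Seshadri \cite{RS}, is $T_Q(M,\rho)=\exp(-Z'(0)/2)$.

On CR Seifert manifolds, Rumin \cite[Theorem~3.2]{R24} proved that $\vartheta(t,0)$ is at once an index series, a finite sum of Jacobi theta functions, and a sum over closed orbits. Dimension three had been treated in \cite{RS}. The revised version of \cite{R24} allows exceptional orbits that are not isolated. Henningsen \cite{Hen} obtained an equivariant version on symmetric contact manifolds. These works all use the circle action and index theory on its quotient.

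On general Sasakian manifolds, Kitaoka reduced $Z$ to zeta functions of $-T^2$ on certain infinite dimensional spaces \cite{K1}, and recently determined the ratio of $T_Q$ to the Ray--Singer torsion \cite{K2}. His formula in terms of closed orbits \cite[Corollary~1.4]{K2} still requires a circle action.

\subsection{Topological, geometric and dynamical viewpoints}\label{sec:three}

Suppose that $M$ is Sasakian. There is no quotient orbifold in general, so we first say what the three series become.

Let $D_H=d_H+\delta_H$ act on the $V$-valued horizontal forms $\Omega^*H$, and let $\Omega_\lambda\subset\Omega^*H$ be the space where $T=i\lambda$. We denote by $\ind(\lambda)$ the index of $D_H:\Omega_\lambda^{ev}\to\Omega^{odd}_\lambda$, and put
\[
\vartheta^{top}(t,s)=\sum_{\lambda\in\R}\ind(\lambda)\,e^{is\lambda-t\lambda^2}.
\]

A primitive closed orbit $\gamma$ has a length $\ell_\gamma$ and a holonomy $\rho(\gamma)$, by which $e^{\ell_\gamma T}$ acts on $V|_\gamma$. We write $\chi_\rho=\tr\rho$. By the Poisson formula, the heat trace of the circle $\gamma$ is
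\begin{equation}\label{eq:poisson}
\Theta_\gamma(t,s)=\sum_{\lambda}\dim\ker\bigl(\rho(\gamma)-e^{i\lambda\ell_\gamma}\bigr)e^{is\lambda-t\lambda^2}
=\frac{\ell_\gamma}{\sqrt{4\pi t}}\sum_{k\in\Z}\chi_\rho(\gamma^k)e^{-(s-k\ell_\gamma)^2/4t}.
\end{equation}
The primitive closed orbits of a given length form a manifold. We call its connected components \emph{strata}. They have even dimension, and there are finitely many in all, because the closure of the flow is a compact torus. Choose an orbit $\gamma_S$, of length $\ell_S$, in each stratum $S$, and put
\[
\vartheta^{geo}=\sum_S\chi(S)\,\Theta_{\gamma_S},
\]
where $\chi$ is the Euler characteristic.

Finally, consider the pairs $(\ell,F)$ where $\ell\in\R$ and $F$ is a component of $\Fix(\varphi_\ell)$. The pair $(0,M)$ is included. Let $\chi_\rho(\ell,F)$ be the trace of $e^{\ell T}$ on a fibre of $V$ over $F$, and put
\[
\vartheta^{dyn}(t,s)=\frac1{\sqrt{4\pi t}}\sum_{(\ell,F)}\chi_\rho(\ell,F)\,e(F)\,e^{-(s-\ell)^2/4t},
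\qquad e(F)=\sum_{S\subset F}\chi(S)\,\ell_S .
\]

Our first result, Theorem~\ref{thm:A}, is that
\[
\vartheta=\vartheta^{top}=\vartheta^{geo}=\vartheta^{dyn}
\]
on \emph{every} compact Sasakian manifold. For a periodic flow and $s=0$ this is Rumin's theorem. It yields a product formula for the torsion over the strata (Corollary~\ref{cor:torsion}).

\subsection{The range of the trace formula}

Both $\vartheta$ and the closed orbits exist on any contact manifold. One may therefore hope to drop the remaining two hypotheses, perhaps after changing the weights $e(F)$. Our second result, Theorem~\ref{thm:B}, rules this out in every case. \emph{If $\vartheta(t,s)$ is a sum of Gaussians $(4\pi t)^{-1/2}e^{-(s-\ell)^2/4t}$, with any centres and any weights, then $M$ is Sasakian.}

Indeed such a sum solves the heat equation in $(t,s)$. We show that the failure of this equation detects the $L^2$ norm of the Nijenhuis tensor, and then that of the Webster torsion. The main work is to prove that two universal constants do not vanish. Each is an alternating sum over all degrees and all eigenvalues of a model operator. High derivatives in $s$ let us isolate a single eigenvalue, whose contribution can be computed on functions and $1$-forms.

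The variable $s$ is thus essential to our proof of the converse. At $s=0$ we only show, by examples, that neither hypothesis can be dropped. We do not treat the eta series of \cite{R24}.

\section{Review of the contact complex}\label{sec:review}

We use the conventions of \cite[Section~2]{R24}, where the facts below are collected; they come from \cite{R94,R00}.

\subsection{General formulae}

For $k\le n$, $\E^k$ is the quotient of the $V$-valued $k$-forms by the ideal generated by $\theta$ and $d\theta$. The differential $d_Q:\E^k\to\E^{k+1}$, for $k<n$, is induced by $(n-k)^{-1/2}d$. On $\E^n$ the complex continues with a second order operator $D$. These objects depend only on $H$, and $T$ commutes with $d_Q$ and $D$.

Let $L=d\theta\wedge\cdot$ and $\Lambda=L^*$. The metric identifies $\E^k$ with the primitive forms $\ker\Lambda\subset\Omega^kH$. With $\delta_Q=d_Q^*$ and $\Delta=d_Q\delta_Q+\delta_Qd_Q$, one sets
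\[
\DD=\Delta^2\ \text{ on }\E^k,\ k<n,\qquad \DD=(d_Q\delta_Q)^2+D^*D\ \text{ on }\E^n .
\]
This operator commutes with $d_Q$ and $\delta_Q$, its kernel is $H^*(M,\rho)$, and its heat kernel is smooth. It is maximally hypoelliptic: if $\|\cdot\|_p$ counts $p$ horizontal derivatives in $L^2$, then
\begin{equation}\label{eq:max}
\|\alpha\|_{p+4}\le C_p\bigl(\|\DD\alpha\|_p+\|\alpha\|_0\bigr).
\end{equation}

Let $J$ act by $i^{p-q}$ in bidegree $(p,q)$, and let $\delta_Q^J=J^{-1}\delta_QJ$. The horizontal part $d_H$ of $d$ commutes with $L$, and
\begin{gather}
d_H=\sqrt{n-k}\;d_Q-\frac{L\,\delta_Q^J}{\sqrt{n-k+1}}\quad\text{on }\E^k,\label{eq:dH}\\
T=\delta_Q^Jd_Q+d_Q\delta_Q^J\ \text{ on }\E^k,\ k<n,\qquad T=i_TD+d_Q\delta_Q^J\ \text{ on }\E^n.\label{eq:T}
\end{gather}
No assumption on $J$ is needed so far.

If $J$ is integrable, $d_Q=\partial+\db$ splits by bidegree. Let $\Delta_\partial$ and $\Delta_{\db}$ be the two associated Laplacians. In degrees $k<n$,
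\begin{equation}\label{eq:int}
\Delta=\Delta_\partial+\Delta_{\db}+i(T^{1,-1}-T^{-1,1}),\qquad \Delta_{\db}-\Delta_\partial=iT^{0,0},
\end{equation}
where $T^{p,q}$ is the part of $T$ of bidegree $(p,q)$.

\subsection{The Sasakian case}

Here $T=T^{0,0}$ is skew-adjoint. In all degrees $k\le n$, $\DD$ preserves the bidegree and commutes with $T$, $\partial$ and $\db$. We extend $\DD$ to $\Omega^*H=\bigoplus_{j+k\le n}L^j\E^k$ so that it commutes with $L$. By \eqref{eq:dH} it then commutes with $D_H$.

The next lemma is \cite[Lemma~3.3]{R24}, which is stated for CR Seifert manifolds. We recall Rumin's argument to show that periodicity plays no part in it.

\begin{lemma}\label{lem:kernel}
On a compact Sasakian manifold, $\DD=-T^2$ on $\ker D_H$.
\end{lemma}

\begin{proof}
For any integrable $J$, the isometry $e^{i\pi(L+\Lambda)/4}$ conjugates $D_H$ to $\sqrt2(\db_H+\db_H^*)$ \cite[Proposition~3.4]{R24}. It commutes with $\DD$ and $T$, so we may work on $\ker\Delta_{\db_H}$. The relation $\Delta_{\db_H}L=L(\Delta_{\db_H}-iT)$ and its adjoint show that this kernel is spanned by forms $L^j\alpha$ with $\alpha\in\E^k$.

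By \eqref{eq:dH}, the equation $\db_HL^j\alpha=0$ gives $\partial^*\alpha=0$, and also $\db\alpha=0$ if $j<n-k$. The equation $\db_H^*L^j\alpha=0$ gives $\db^*\alpha=0$, and also $\partial\alpha=0$ if $j>0$. For $k<n$, one of $\Delta_\partial\alpha$ and $\Delta_{\db}\alpha$ therefore vanishes, and \eqref{eq:int} gives $\Delta\alpha=\pm iT\alpha$. For $k=n$ we have $\delta_Q\alpha=\delta_Q^J\alpha=0$, and \eqref{eq:T} gives $\DD\alpha=-T^2\alpha$.
\end{proof}

\section{Results on Sasakian manifolds}

\begin{thm}\label{thm:A}
On any compact Sasakian manifold, and for any unitary representation,
\[
\vartheta(t,s)=\vartheta^{top}(t,s)=\vartheta^{geo}(t,s)=\vartheta^{dyn}(t,s)\qquad\text{for all }t>0,\ s\in\R .
\]
\end{thm}

\subsection{From the spectrum to the index series}

The space $\Omega^*H$ contains $n+1-k$ copies of $\E^k$, all of the parity of $k$. So $\str$ is the usual supertrace on $\Omega^*H$. The odd self-adjoint operator $D_H$ acts on each joint eigenspace of $\DD$ and $T$, and only its kernel contributes to the supertrace. Lemma~\ref{lem:kernel} then gives $\vartheta=\vartheta^{top}$.

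The identity $\vartheta^{geo}=\vartheta^{dyn}$ follows from \eqref{eq:poisson}, by assigning to $(S,k)$ the time $\ell=k\ell_S$ and the component of $\Fix(\varphi_\ell)$ containing $S$. It remains to prove that $\vartheta^{top}=\vartheta^{dyn}$.

\subsection{Index computations by localisation}

We use Witten's deformation \cite{Wit}; see \cite{PR} for its use with transversally elliptic operators. The first step in the following lemma is known from \cite{Ruk,GNT}. Let $C$ be the union of the closed orbits.

\begin{lemma}\label{lem:morse}
The set $C$ is a compact submanifold, and the flow is periodic on each of its components. There is a flow invariant function $f$ on $M$ whose critical set consists of finitely many closed orbits. These are non degenerate, and their indices for $f$ and for $f|_C$ have the same parity.
\end{lemma}

\begin{proof}
Let $G$ be the closure of the flow, a torus preserving $\theta$ and $J$. Its isotropy algebras $\mathfrak g_p$ are finite in number, and $p\in C$ if and only if $\mathfrak g_p+\R T=\mathfrak g$. Choose $X\in\mathfrak g$ outside those spaces $\mathfrak g_p+\R T$ which are proper. The function $f_0=\theta(X)$ has differential $-i_Xd\theta$, so its critical set is $C$.

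Near $p\in C$, the set $C$ is the zero set of the Killing field $X-f_0(p)T$. It is thus a submanifold, whose normal space is a complex subspace of $H_p$. The linearisation $B$ of this field is invertible on the normal space and commutes with $J$. The normal Hessian $-d\theta(B\cdot,\cdot)$ of $f_0$ is therefore non degenerate and $J$-invariant, so its index is even.

On each component of $C$, $G$ acts through a circle. Take an invariant function on $C$ with non degenerate critical orbits \cite{Was}, pull it back to an invariant tubular neighbourhood, and cut it off. Adding a small multiple of it to $f_0$ gives $f$.
\end{proof}

Let $\gamma$ be a critical orbit of $f$, of index $\mu(\gamma)$. By the equivariant Morse lemma, $\gamma$ has a slice on which the return map is an orthogonal map $P$, and $f=\mathrm{const}+\frac12(|x_+|^2-|x_-|^2)$. Let $o(\gamma)=\pm1$ be the determinant of $P$ on the negative space.

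\begin{prop}\label{prop:index}
For all $\lambda\in\R$,
\[
\ind(\lambda)=\sum_{\gamma\ \mathrm{critical}}(-1)^{\mu(\gamma)}\dim\ker\bigl(o(\gamma)\rho(\gamma)-e^{i\lambda\ell_\gamma}\bigr).
\]
\end{prop}

\begin{proof}
On forms killed by $i_T$ one has $d_H=d-\theta\wedge T$. Hence $D_H$ is defined as soon as one has an invariant $1$-form $\theta$ with $\theta(T)=1$ and an invariant metric on $TM/\R T$. Since $D_H^2-T^2$ is elliptic, $D_H$ has compact resolvent on $\Omega_\lambda$. Its index there is unchanged when these data are deformed, or when an invariant term of order zero is added.

We may thus assume that, near the critical orbits, $\theta$ vanishes on the slices and the metric is Euclidean. We may also replace $D_H$ by $D_u=D_H+u(df\wedge\cdot+i_{\nabla f})$ with $u>0$.

Near $\gamma$, restriction to the slice identifies $\Omega_\lambda$ with the forms $\alpha$ such that
\begin{equation}\label{eq:equiv}
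\rho(\gamma)P^*\alpha=e^{i\lambda\ell_\gamma}\alpha .
\end{equation}
Under this identification $D_u^2$ is Witten's harmonic oscillator. On all of $\R^{2n}$, its non zero eigenvalues are at least $2u$. Its kernel consists of the forms $e^{-u|x|^2/2}\,\mathrm{vol}_-\otimes v$, where $\mathrm{vol}_-$ is the volume form of the negative space. Such a form has degree $\mu(\gamma)$, and satisfies \eqref{eq:equiv} exactly when $o(\gamma)\rho(\gamma)v=e^{i\lambda\ell_\gamma}v$.

Take invariant functions with $\psi_0^2+\sum\psi_\gamma^2=1$, where $\psi_\gamma$ equals $1$ near $\gamma$ and is supported in the model neighbourhood. Let $K_u\subset\Omega_\lambda$ be spanned by the above ground states satisfying \eqref{eq:equiv}, multiplied by $\psi_\gamma$. On $K_u$ the operator $D_u$ is exponentially small. Moreover
\[
D_u^2=D_H^2+u^2|df|^2+O(u),\qquad \|D_u\alpha\|^2=\sum_\psi\|D_u(\psi\alpha)\|^2+O(\|\alpha\|^2).
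\]
So $\|D_u\alpha\|^2\ge u\|\alpha\|^2$ on the orthogonal complement of $K_u$ in $\Omega_\lambda$, for $u$ large. By min-max, $D_u^2$ has exactly $\dim K_u^{ev}$ even and $\dim K_u^{odd}$ odd eigenvalues in $[0,1]$. The index is the difference of these numbers.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:A}}

Proposition~\ref{prop:index} and \eqref{eq:poisson}, applied to the holonomy $o(\gamma)\rho(\gamma)$, give
\[
\sqrt{4\pi t}\;\vartheta^{top}(t,s)=\sum_{\gamma\ \mathrm{critical}}\ \sum_{k\in\Z}(-1)^{\mu(\gamma)}o(\gamma)^k\,\ell_\gamma\,\chi_\rho(\gamma^k)\,e^{-(s-k\ell_\gamma)^2/4t}.
\]
Fix a pair $(\ell,F)$. By invariance, $\nabla f$ is tangent to $F$, so the critical orbits of $f|_F$ are those of $f$ lying in $F$. Let $\gamma$ be one of them, with $\ell=k\ell_\gamma$, and let $\mu_F(\gamma)$ be its index in $F$. Any $Q\in O(\mu)$ satisfies $(-1)^\mu\det Q=(-1)^{\dim\ker(Q-1)}$. Taking for $Q$ the restriction of $P^k$ to the negative space, we find $(-1)^{\mu(\gamma)}o(\gamma)^k=(-1)^{\mu_F(\gamma)}$. We are left with proving
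\begin{equation}\label{eq:PH}
\sum_{\gamma\subset F\ \mathrm{critical}}(-1)^{\mu_F(\gamma)}\ell_\gamma=\sum_{S\subset F}\chi(S)\,\ell_S .
\end{equation}

If $\ell\ne0$, the orbit space of $F$ is a compact orbifold, and the length of an orbit is inversely proportional to the order of its isotropy group. Satake's Poincar\'e--Hopf theorem \cite{Sat} equates the signed counts of critical points and of cells, both weighted by the inverse of this order. The signed count of the cells in $S$ is its Euler characteristic with compact support. This equals $\chi(S)$, as $\dim S$ is even. So \eqref{eq:PH} holds.

If $\ell=0$, we apply the same theorem to each component of $C$ and use the parity statement of Lemma~\ref{lem:morse}. This proves Theorem~\ref{thm:A}. \qed

\subsection{The torsion from the zeta function viewpoint}

Let $V_S^1=\ker(\rho(\gamma_S)-1)$, and let $\rho(\gamma_S)^\bot$ be the restriction of the holonomy to the orthogonal complement.

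\begin{cor}\label{cor:torsion}
On a compact Sasakian manifold, $Z$ has at most one pole. It is simple, located at $1/2$, with residue $e(M)\rk V/2\pi$. Moreover
\[
\Gamma(z)Z(z)=\frac{2^{-2z}}{\sqrt\pi}\,\Gamma\bigl(\tfrac12-z\bigr)\sum_{(\ell,F),\ \ell\neq0}\chi_\rho(\ell,F)\,e(F)\,|\ell|^{2z-1}\qquad(\operatorname{Re}z<0),
\]
and
\[
T_Q(M,\rho)=\prod_S\Bigl(\ell_S^{\dim V_S^1}\,\bigl|\det(\rho(\gamma_S)^\bot-1)\bigr|\Bigr)^{\chi(S)} .
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:A}, $Z=\sum_S\chi(S)Z_S$, where $Z_S$ is the zeta function of $-T^2$ on the circle $\gamma_S$. The Mellin transform of \eqref{eq:poisson} gives the pole and the functional equation of $Z_S$. On a circle of length $\ell$ with holonomy $e^{i\phi}$, the determinant of $-T^2$ is $|e^{i\phi}-1|^2$ if $e^{i\phi}\ne1$, and $\ell^2$ otherwise.
\end{proof}

For instance, a weighted sphere with rationally independent weights has $n+1$ closed orbits, and its untwisted torsion is the product of their lengths. Kitaoka \cite[Theorem~1.1]{K2} proved that $T_Q$ is $\prod_{k\le n}((n-k)!)^{(-1)^k\dim H^k(M,\rho)}$ times the Ray--Singer torsion. So the corollary also computes the latter from closed orbits, on all compact Sasakian manifolds.

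\section{Results on general contact manifolds}

From now on no assumption is made on $\theta$ and $J$.

\begin{thm}\label{thm:B}
For each $n\ge1$ there is an integer $m_n$ with the following property. For any compact $(M,\theta,J)$ of dimension $2n+1$ and any unitary representation, these conditions are equivalent.
\begin{enumerate}
\item $M$ is Sasakian.
\item There are $\ell_\nu\in\R$ and $e_\nu\in\C$ such that $\vartheta(t,s)=\frac1{\sqrt{4\pi t}}\sum_\nu e_\nu\, e^{-(s-\ell_\nu)^2/4t}$ for all $t>0$ and $s\in\R$, the series converging absolutely.
\item $\partial_t\vartheta=\partial_s^2\vartheta$.
\item For some even $m\ge m_n$, one has $\str\bigl(T^m(\DD+T^2)e^{-t\DD}\bigr)=o(t^{-(m+n+1)/2})$ as $t\to0$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:A} gives $(1)\Rightarrow(2)$, and termwise differentiation gives $(2)\Rightarrow(3)$. The trace in (4) is $\partial_s^m(\partial_s^2-\partial_t)\vartheta(t,0)$, so $(3)\Rightarrow(4)$. We now prove $(4)\Rightarrow(1)$.

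\subsection{Reduction to two constants}

We use the Tanaka--Webster connection preserving $\theta$ and $J$; see \cite{Mat} for non integrable $J$. Its torsion is described by the Nijenhuis tensor $N$ and the Webster torsion $A$, and $M$ is Sasakian exactly when $N=A=0$. We give weight $1$ to $N$ and to horizontal derivatives, and weight $2$ to $A$, to the curvature $R$ and to $\nabla_T$.

We need the standard heat expansion of the Heisenberg calculus; see \cite{BGS}, \cite[Chapter~5]{Pon} and \cite[Section~3]{RS}. It says that $\tr(T^me^{-t\DD}\mid\E^k)$ expands in the powers $t^{(j-m-n-1)/2}$, $j\in\N$. The $j$-th coefficient is $\rk V$ times the integral of a universal combination of complete contractions, of weight $2j$, of curvature, torsion and their derivatives.

For even $m\ge2$ and $j=1,2$, set
\begin{equation}\label{eq:kappa}
\kappa_j(m)=\operatorname*{Res}_{z=z_j}\ \str\bigl((-iT)^m\DD^{-z}\bigr),\qquad z_j=\frac{m+n+1-j}2 .
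\end{equation}
Then $\Gamma(z_j)\kappa_j(m)$ is the coefficient of $t^{-z_j}$ in $\str((-iT)^me^{-t\DD})$. Hence the coefficient of $t^{-z_j-1}$ in the trace of condition (4) is $\pm\Gamma(z_j+1)\bigl(\kappa_j(m+2)-\kappa_j(m)\bigr)$. Condition (4) forces it to vanish for $j=1,2$.

\begin{lemma}\label{lem:inv}
There are constants $\alpha_m,\beta_m$, depending only on $n$ and $m$, such that
\begin{align*}
\kappa_1(m+2)-\kappa_1(m)&=\alpha_m\rk V\int_M|N|^2,\\
\kappa_2(m+2)-\kappa_2(m)&=\beta_m\rk V\int_M|A|^2\qquad\text{if }N=0 .
\end{align*}
\end{lemma}

\begin{proof}
Both left sides vanish on Sasakian manifolds, by Theorem~\ref{thm:A}.

In weight $2$, the contractions are the two scalar traces of $R$ and multiples of $|N|^2$. By the first Bianchi identity, the two traces differ by a multiple of $|N|^2$. The standard sphere shows that the scalar curvature has coefficient zero.

Suppose that $N=0$. In weight $4$, the contractions that are linear in $R$ or $A$ are divergences. The others are $\mathrm{Scal}^2$, $|\mathrm{Ric}|^2$, $|R|^2$ and $|A|^2$. If $n=1$, the first three are proportional, and the sphere excludes them. If $n\ge2$, take Sasakian circle bundles over the products of a flat torus with $\C P^1$, $\C P^1\times\C P^1$ and $\C P^2$. The triple $(\mathrm{Scal}^2,|\mathrm{Ric}|^2,|R|^2)$ is then proportional to $(1,1,1)$, $(2,1,1)$ and $(6,3,2)$ respectively. These vectors are independent, so only $|A|^2$ remains.
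\end{proof}

Since $N=0$ when $n=1$, Theorem~\ref{thm:B} follows from the next statement.

\begin{prop}\label{prop:nonzero}
For all large even $m$ one has $\beta_m\neq0$, and $\alpha_m\ne0$ if $n\ge2$.
\end{prop}

One example is enough for each constant. We take $V$ trivial.

\subsection{Two deformations of a nilmanifold}

On $\R^n\times\R^n\times\R$, with coordinates $(x,y,v)$, let $\theta_0=dv+\sum x_ldy_l$. The fields $X_l=\partial_{x_l}$ and $Y_l=\partial_{y_l}-x_l\partial_v$ span $H$, and the flat structure is $J_0X_l=Y_l$. Let $M_0$ be the quotient by the translations of $(y,v)$ in $2\pi\Z^{n+1}$ and by the maps $(x,y,v)\mapsto(x+e_l,y,v-y_l)$. Fix a smooth, positive, non constant function $h$ of period $1$.

\smallskip
\emph{Example I} ($n\ge2$). We keep $\theta_0$, and take $J$ so that the metric on $H$ is
\[
e^{2h(x_2)}dx_1^2+e^{-2h(x_2)}dy_1^2+\sum_{l\ge2}(dx_l^2+dy_l^2).
\]
Here $T=\partial_v$ preserves $J$.

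\smallskip
\emph{Example II} ($n\ge1$). We keep $J_0$, so that $N=0$, and take $\theta=\theta_0/h(x_1)$. The Reeb field is $h\,\partial_v+h'Y_1$. In the coframe $(dx,dy)$ it acts on forms by $h\,\partial_v+h'Y_1+h''b$, where $b$ is the derivation sending $dy_1$ to $dx_1$ and the other generators to $0$.

\smallskip
In both examples the complex is that of the flat structure. Only the inner products change, through periodic functions of one coordinate $x_r$, with $r=2$ in Example I and $r=1$ in Example II.

Let $\lambda$ be a positive integer and $\hbar=\lambda^{-1/2}$. Fourier series in $y$ split the functions with $\partial_v=i\lambda$ into $\lambda^n$ copies of $L^2(\R^n)$, indexed by $k\in(\Z/\lambda\Z)^n$. In the variable $q$ given by $x=k/\lambda+\hbar q$, we have
\[
\hbar X_l=\partial_{q_l},\qquad \hbar Y_l=-iq_l,\qquad x_r=\xi+\hbar q_r,\quad\text{with }\xi=k_r/\lambda .
\]
Put $a(\xi)=1$ in Example I and $a(\xi)=h(\xi)$ in Example II. On each copy we write
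\[
\DD=(\lambda a)^2\DD_\hbar,\qquad T=i\lambda a\,\T_\hbar ,
\]
and we rescale $d_Q$ and $\delta_Q$ accordingly. When computing with $\DD_\hbar$ and $\T_\hbar$ we may assume $h(\xi)=1$ in Example II, by homogeneity. In Example I we may assume $h(\xi)=0$, by a dilation of $q_1$ and of the coframe. Then $\T_0=1$, and $\DD_0$ is the operator of the flat structure.

\subsection{The flat spectrum}

Let $\omega_l=(dx_l+i\,dy_l)/\sqrt2$. We identify Hermite functions with polynomials in variables $w_l$, so that $(q_l-\partial_{q_l})/\sqrt2=w_l$ and $(q_l+\partial_{q_l})/\sqrt2=\partial_{w_l}$. Monomials are orthogonal, with $\|w^\alpha\|^2=\alpha!$. In the flat model $T=i$ and
\begin{equation}\label{eq:flat}
d_H=\sum_l\bigl(\ob_l\wedge\partial_{w_l}-w_l\,\omega_l\wedge\cdot\,\bigr).
\end{equation}
All the flat operators preserve the \emph{charge} $\deg_w+\deg_{\ob}-\deg_\omega$, whose eigenspaces are finite dimensional. Let $W$ be the span of $w_1,\dots,w_n$, and let
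\[
\mu_0=1+2/n .
\]

\begin{lemma}\label{lem:flat}
The two smallest eigenvalues of $\DD_0$ on $\bigoplus_{k\le n}\E^k$ are $1$ and $\mu_0^2$. The eigenspace of $\mu_0^2$ has charge $1$. It is $W$ in degree $0$, $\partial W\oplus\db W$ in degree $1$, $\partial\db W$ in degree $2$ if $n\ge2$, and zero in the other degrees.
\end{lemma}

\begin{proof}
Each eigenspace is stable under $\partial$, $\db$ and their adjoints. By induction on the degree, it is generated under $\partial$ and $\db$ by forms $\alpha\in\E^k$ with $\partial^*\alpha=\db^*\alpha=0$.

If $k=n$, then $\DD_0\alpha=\alpha$ by \eqref{eq:T}. If $k<n$, then $\Delta_{\db_H}\alpha=(n-k)\Delta_{\db}\alpha$ by \eqref{eq:dH}, while $\Delta=1+2\Delta_{\db}$ by \eqref{eq:int}. Also $\Delta_{\db_H}=\deg_w+\deg_{\ob}$ by \eqref{eq:flat}. Hence
\begin{equation}\label{eq:levels}
\Delta\alpha=\Bigl(1+\frac{2(\deg_w+\deg_{\ob})}{n-k}\Bigr)\alpha .
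\end{equation}
The smallest value above $1$ is $\mu_0$, and it is reached only for $k=0$ and $\alpha\in W$.
\end{proof}

Expand $\DD_\hbar$ as a Taylor series in $\hbar$. Its coefficients are differential operators with polynomial coefficients. Integrating the formal resolvent around $\mu_0^2$ gives a formal spectral projection $\Pi=\Pi_0+O(\hbar)$, whose coefficients have finite rank.

The operator $\DD_\hbar$ is unchanged when $\hbar$, $q$, $dx$ and $dy$ all change sign. So its term of order $\hbar$ changes the parity of the charge, and has zero compression to the range of $\Pi_0$. Therefore
\begin{equation}\label{eq:Sigma}
\DD_\hbar^{1/2}\,\Pi=\mu_0\bigl(\Pi+\hbar^2\Sigma+O(\hbar^3)\bigr),\qquad\text{with }\Sigma=\Pi_0\Sigma\Pi_0 .
\end{equation}
We put $\tau_k=\tr(\T_\hbar^m\DD_\hbar^{-z}\,\Pi\mid\E^k)$, a formal series in $\hbar$. We write $[\hbar^l]$ for the coefficient of $\hbar^l$.

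\subsection{Isolating one eigenvalue}

\begin{lemma}\label{lem:sep}
In both examples, and for $j=1,2$, there are polynomials $P,Q$ and a number $\mu_1>\mu_0$ such that, for large even $m$,
\[
\kappa_j(m)=P(m)+Q(m)\mu_0^{-m}+O(\mu_1^{-m}).
\]
The second term is given by
\begin{equation}\label{eq:Q}
Q(m)\mu_0^{-m}=\operatorname{Re}\int_0^1a(\xi)^{j-n-1}\,[\hbar^{2j}](2\tau_0-\tau_1)\big|_{z=z_j}\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Expansion of the traces.} Let $\B^p$ be the space of $u$ such that $q^\alpha\partial_q^\beta u\in L^2$ for $|\alpha|+|\beta|\le p$. On each copy of $L^2(\R^n)$, the norm $\|\cdot\|_p$ is uniformly equivalent to $\hbar^{-p}\|\cdot\|_{\B^p}$. So \eqref{eq:max} reads
\[
\|u\|_{\B^{p+4}}\le C_p\bigl(\|\DD_\hbar u\|_{\B^p}+\hbar^{p+4}\|u\|_{L^2}\bigr).
\]
Thus $\DD_\hbar^{-1}:\B^p\to\B^{p+4}$ is uniformly bounded for small $\hbar$. By self-adjointness, the resolvent $(\DD_\hbar-\zeta)^{-1}$ has bounds polynomial in $\zeta$ between the same spaces, along a fixed contour around the spectrum.

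In Taylor's formula for $\DD_\hbar$ and $\T_\hbar$, remainder included, each power of $\hbar$ costs at most one order in the scale $\B^p$. By the resolvent identity the same holds for the resolvent. Let $\operatorname{Re}z\ge m/2-1$ and $p=\lfloor m/3\rfloor$, and write
\[
\T_\hbar^m\DD_\hbar^{-z}=(\T_\hbar^m\DD_\hbar^{-p})\,\DD_\hbar^{p-z}.
\]
For large $m$, Cauchy's formula expands the second factor up to $O(\hbar^5)$ as a map $\B^5\to\B^0$. Since $\T_\hbar$ has order at most one, the first factor expands likewise as a map $\B^0\to\B^{4p-m-5}$. The inclusion of this last space in $\B^5$ is of trace class for large $m$. We obtain
\[
\str(\T_\hbar^m\DD_\hbar^{-z})=\sum_{l=0}^4\hbar^lc_l(\xi,m,z)+O(\hbar^5),
\]
uniformly in $\xi$ and locally uniformly in $z$. The $c_l$ are holomorphic in $z$, and smooth and periodic in $\xi$.

\emph{The residue.} At a fixed $\lambda\in\Z$, $\DD$ is elliptic of order $4$ over the torus of dimension $2n$, and $T$ has order at most one. So each $\lambda$ contributes to the trace in \eqref{eq:kappa} a function holomorphic for $4\operatorname{Re}z>m+2n$. For large $m$, finitely many $\lambda$ may therefore be ignored. For real $z$, the contributions of $\lambda$ and $-\lambda$ are complex conjugate.

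For $\lambda>0$, each $\xi\in\lambda^{-1}\Z/\Z$ occurs $\lambda^{n-1}$ times. Riemann sums of smooth periodic functions converge rapidly, so the positive $\lambda$ contribute
\[
\sum_{\lambda>0}\lambda^{n+m-2z}\Bigl(\sum_{l=0}^4\lambda^{-l/2}\int_0^1a^{m-2z}c_l\,d\xi+O(\lambda^{-5/2})\Bigr).
\]
The remainder is holomorphic for $\operatorname{Re}z>z_2-1/4$. The pole of the Riemann zeta function gives
\[
\kappa_j(m)=\operatorname{Re}\int_0^1a^{j-n-1}c_{2j}(\xi,m,z_j)\,d\xi .
\]

\emph{Large $m$.} The coefficient $c_{2j}$ is the supertrace of the Cauchy integral of $\zeta^{-z}[\hbar^{2j}]\,\T_\hbar^m(\DD_\hbar-\zeta)^{-1}$. Since $\T_0=1$, each $[\hbar^l]\T_\hbar^m$ is a polynomial in $m$ whose coefficients are fixed operators. Choose $\mu_1>\mu_0$ so that $\DD_0$ has no eigenvalue in $]\mu_0^2,\mu_1^2]$, and move the contour to the line $\operatorname{Re}\zeta=\mu_1^2$.

After a fixed number of integrations by parts, the operators in the integrand are of trace class, with norms polynomially bounded in $\zeta$. At $z=z_j$ the line thus contributes $O(m^C\mu_1^{-m})$, and we absorb $m^C$ by decreasing $\mu_1$. By Lemma~\ref{lem:flat} we have crossed two poles. The pole $\zeta=1$ gives a polynomial in $m$. The pole $\zeta=\mu_0^2$ gives $[\hbar^{2j}]\sum_k(-1)^k(n+1-k)\tau_k$, which is a polynomial times $\mu_0^{-m}$.

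For $n=1$ this sum is $2\tau_0-\tau_1$. For $n\ge2$, the range of $\Pi$ is an exact subcomplex in degrees $0,1,2$. Hence $\DD_\hbar^{-z}\Pi=d_QK+Kd_Q$, with $K=\delta_Q\DD_\hbar^{-z-1/2}\Pi$. As $\T_\hbar$ commutes with $d_Q$, we get $\tau_0-\tau_1+\tau_2=0$, and the sum is again $2\tau_0-\tau_1$.
\end{proof}

If $Q\ne0$, the polynomial $\mu_0^{-2}Q(m+2)-Q(m)$ is not zero either. Then $\kappa_j(m+2)\neq\kappa_j(m)$ for all large even $m$, whether or not $P$ is constant. To prove Proposition~\ref{prop:nonzero}, it is therefore enough to check that $Q\ne0$ for $j=1$ in Example I, and for $j=2$ in Example II. These checks take place in formal power series in $\hbar$.

\subsection{The Nijenhuis tensor}

Consider Example I. After rescaling, $T=i$ and $\T_\hbar=1$. In degrees $0$ and $1$ we have $\DD_\hbar=\Delta^2$. The space $\Pi\E^1$ is the sum of $d_Q\Pi\E^0$ and of a coclosed part $U$ of rank $n$. By \eqref{eq:Sigma},
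\begin{equation}\label{eq:shift}
[\hbar^2](2\tau_0-\tau_1)=2z\,\mu_0^{-2z-1}\,[\hbar^2]\bigl(\tr(\Delta\mid U)-\tr(\Delta\mid\Pi\E^0)\bigr).
\end{equation}

Take an orthonormal basis $f_1,\dots,f_n$ of $\Pi\E^0$ with $\Delta f_l=\nu_lf_l$. Set
\[
u_l=Jd_Qf_l-i\nu_l^{-1}d_Qf_l,\qquad \eta_l=\tfrac12(1-J)d_Qu_l .
\]
Thus $\eta_l$ is the part of $d_Qu_l$ of type $(2,0)+(0,2)$. Applying \eqref{eq:T} to $f_l$ and to $Jd_Qf_l$ gives
\[
\delta_Qu_l=0,\qquad \langle u_l,u_{l'}\rangle=(\nu_l-\nu_l^{-1})\delta_{ll'},\qquad \delta_QJd_Qu_l=\nu_lu_l .
\]
It follows that $(\Delta-\nu_l)u_l=2\delta_Q\eta_l$. We pair this with $u_l$ and subtract the part orthogonal to the range of $\Pi$, which gives
\begin{equation}\label{eq:second}
\langle(\Delta-\nu_l)\Pi u_l,u_l\rangle=2\|\eta_l\|^2-4\bigl\langle(\Delta-\nu_l)^{-1}(1-\Pi)\delta_Q\eta_l,\delta_Q\eta_l\bigr\rangle .
\end{equation}
The $\Pi u_l$ form a basis of $U$, with Gram matrix $(\mu_0-\mu_0^{-1})\mathrm{Id}+O(\hbar)$, and $\Delta-\mu_0=O(\hbar^2)$ on $U$. So, modulo $\hbar^3$, the difference of traces in \eqref{eq:shift} is the sum over $l$ of \eqref{eq:second}, divided by $\mu_0-\mu_0^{-1}$.

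Next we compute $\eta_l$. Since $d_Q^2=0$,
\[
d_Qu_l=2i\,d_Q\bigl((d_Qf_l)^{1,0}\bigr)=-2i\,d_Q\bigl((d_Qf_l)^{0,1}\bigr).
\]
The $(0,2)$ part of the first expression and the $(2,0)$ part of the second are tensorial in $d_Qf_l$. A unitary $(1,0)$ coframe is given by $\widetilde\omega_1=(e^hdx_1+ie^{-h}dy_1)/\sqrt2$ and the closed forms $\omega_2,\dots,\omega_n$, and $d\widetilde\omega_1=h'dx_2\wedge\overline{\widetilde\omega}_1$. Using \eqref{eq:flat} and the normalisation of $d_Q$, we find
\[
\eta_l=\hbar\, c\,\bigl(w_1f_l\;\ob_1\wedge\ob_2+\partial_{w_1}f_l\;\omega_1\wedge\omega_2\bigr)+O(\hbar^2),\qquad c=ih'(\xi)\sqrt{\frac2{n(n-1)}} .
\]
As $\eta_l=O(\hbar)$, the term of order $\hbar^2$ in \eqref{eq:second} can be computed in the flat model. Its sum over $l$ does not depend on the orthonormal basis of $W$, so we take $f_l=w_l$. To leading order,
\[
\sum_l\|\eta_l\|^2=\hbar^2|c|^2(n+2),\qquad
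\delta_Q\eta_l=\frac{\hbar c}{\sqrt{n-1}}\,\psi_l,\qquad \psi_l=w_lw_1(w_1\ob_2-w_2\ob_1).
\]
Here $\sum_l\|\psi_l\|^2=3(n+2)$. The form $\psi_l$ is killed by $\partial^*$ and $\db^*$. By \eqref{eq:levels} it is an eigenform of $\Delta$, with eigenvalue $\mu_*=1+8/(n-1)$. One has $(n-1)(\mu_*-\mu_0)=(6n+2)/n$. The sum of \eqref{eq:second} is therefore, modulo $\hbar^3$,
\[
2\hbar^2|c|^2(n+2)\Bigl(1-\frac{6n}{6n+2}\Bigr)=2\hbar^2|c|^2\,\frac{n+2}{3n+1}.
\]
So \eqref{eq:shift} is a positive multiple of $h'(\xi)^2$, and $Q\neq0$ by \eqref{eq:Q}. This proves that $\alpha_m\ne0$ for large even $m$.

\subsection{The Webster torsion}

Consider Example II, with $h(\xi)=1$. With $h$ and its derivatives evaluated at $\xi+\hbar q_1$, we have $\T_\hbar=h-\hbar q_1h'-i\hbar^2h''b$. Thus
\begin{equation}\label{eq:Th}
\T_\hbar=1-\hbar^2h''(\xi)\M+O(\hbar^3),\qquad \M=\tfrac12q_1^2+ib .
\end{equation}
We split $2\M=\M_++\M_0+\M_-$ into parts changing the charge by $2$, $0$ and $-2$. Denoting derivations by their values on generators,
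\begin{gather*}
\M_+=\tfrac12w_1^2+(\omega_1\mapsto-\ob_1),\qquad \M_-=\tfrac12\partial_{w_1}^2+(\ob_1\mapsto\omega_1),\\
\M_0=w_1\partial_{w_1}+\tfrac12+(\omega_1\mapsto-\omega_1,\ \ob_1\mapsto\ob_1)=[\M_-,\M_+].
\end{gather*}

Take $2z=2z_2=m+n-1$. By \eqref{eq:Sigma} and \eqref{eq:Th}, $\mu_0^{2z}[\hbar^4](2\tau_0-\tau_1)$ is a polynomial in $m$ of degree at most two. Its coefficient of $m^2$ is
\begin{equation}\label{eq:m2}
\tfrac12\,\Phi\bigl(h''(\xi)^2\M^2+2h''(\xi)\M\Sigma+\Sigma^2\bigr),
\end{equation}
where $\Phi(K)=2\tr(\Pi_0K\Pi_0\mid\E^0)-\tr(\Pi_0K\Pi_0\mid\E^1)$. Since $\Pi_0\E^1=d_QW\oplus Jd_QW$, the functional $\Phi$ vanishes on every endomorphism of the range of $\Pi_0$ that commutes with $d_Q$ and $J$ in degrees $0$ and $1$. This is the case for $\M_0$.

\begin{lemma}
In degrees $0$ and $1$, $\Sigma$ commutes with $d_Q$ and $J$.
\end{lemma}

\begin{proof}
For $d_Q$ this follows from \eqref{eq:Sigma}. For $J$, we claim that on $\E^1$
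\[
[\DD_\hbar,J]=\hbar^2K+O(\hbar^3),
\]
where $K$ is a sum of operators changing the charge by $\pm2$. Then $\Pi_0K\Pi_0=0$, and compressing by $\Pi$ gives $[\Sigma,J]=0$.

Let $n\ge2$. By \eqref{eq:int}, the part of $\Delta$ that does not commute with $J$ comes from $T^{1,-1}$ and $T^{-1,1}$. By \eqref{eq:Th}, these are of order $\hbar^2$, and their leading terms exchange $\omega_1$ and $\ob_1$. The claim follows by squaring.

Let $n=1$. By \eqref{eq:T}, $Ji_TD=JT-Jd_Q\delta_QJ$. This is the symmetric operator $\pm{*D}$, and it kills exact forms. Hence $\DD=(d_Q\delta_Q-Ji_TD)^2$. We can write $d_Q\delta_Q-Ji_TD=-JT^{0,0}+P$, where $P$ anticommutes with $J$. So the part of $\DD$ that anticommutes with $J$ is $-J[T^{0,0},P]$. Now $\M^{0,0}=\frac12\M_0+\frac14(w_1^2+\partial_{w_1}^2)$. Here $\M_0-\frac12$ is the charge, which commutes with the flat $P$. The claim follows from \eqref{eq:Th}.
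\end{proof}

On the range of $\Pi_0$, the compression of $\M$ is $\frac12\M_0$. That of $\M^2$ is $\frac14(\M_0^2+\M_0)+\frac12\Pi_0\M_+\M_-$. By the lemma, \eqref{eq:m2} reduces to $\frac14h''(\xi)^2\,\Phi(\M_+\M_-)$.

The operator $\M_-$ kills $W$. By \eqref{eq:flat}, $\Pi_0\E^1$ has the orthogonal basis formed by the $\ob_l$ and the $v_l=w_l\sum_{l'}w_{l'}\omega_{l'}$, with $\|v_l\|^2=n+1$. The operator $\M_-$ sends $\ob_1$ and $v_1$ to $\omega_1$, and kills the other basis vectors. Also
\[
\Pi_0\M_+\omega_1=-\ob_1+\frac{v_1}{n+1}.
\]
Therefore $\Phi(\M_+\M_-)=1-\frac1{n+1}$, and \eqref{eq:m2} equals
\[
\frac{n}{4(n+1)}\,h''(\xi)^2 .
\]
By \eqref{eq:Q}, the coefficient of $m^2$ in $Q$ is positive. So $\beta_m\ne0$ for large even $m$. This completes the proofs of Proposition~\ref{prop:nonzero} and Theorem~\ref{thm:B}. \qed

\subsection{Two examples at $s=0$}

We do not know whether the identity at $s=0$ alone forces $M$ to be Sasakian. It can fail when either hypothesis is removed, even if the flow is a free circle action. We take $\rho$ trivial.

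\emph{Integrability.} Let $M^5$ be a Boothby--Wang bundle over the Kodaira--Thurston manifold $X$, with an invariant $J$. Since $\chi(X)=0$, we have $\vartheta^{geo}=0$. On the other hand $b_1(X)=3$ and $b_2(X)=4$. The map $L:H^1(X)\to H^3(X)$ is a skew form in dimension three, so it has a kernel. The Gysin sequence gives $b_1(M)=3$ and $b_2(M)\ge4$. Hence $\vartheta(t,0)$ tends to $3-2b_1(M)+b_2(M)\ge1$ as $t\to\infty$.

\emph{Invariance.} On the standard $S^3$, with period $2\pi$, one has $\vartheta(t,0)=2\sum_{\lambda\in\Z}e^{-t\lambda^2}$. The first positive eigenvalue on functions is $1$, with multiplicity $4$. So $D^*D$ has no spectrum in $]0,1]$. Now replace $J$ by the left invariant structure whose sub-Laplacian is $-(\varepsilon X^2+\varepsilon^{-1}Y^2)$, where $X,Y$ is a standard frame of $H$. This structure is integrable, and the flow is unchanged. For $\varepsilon\ne1$ close to $1$, the first positive exponent in $\vartheta(t,0)$ becomes $(\varepsilon+\varepsilon^{-1})^2/4\neq1$, so the formula fails.

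\end{document}
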